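\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Regular line elements of constant lapse\\
       for rotating black holes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Lake's one-parameter class of regular Schwarzschild line elements is extended
to the Kerr, Myers-Perry and Kerr-de Sitter geometries, in every dimension
$D\ge4$ and for arbitrary rotation. Each member has constant lapse, is analytic
for all $r>0$, horizons and axes included, and is fixed uniquely by its
behaviour at infinity. For the Kerr geometry the class is given in elliptic
functions. It joins the light cones of Pretorius and Israel to the slicing of
Doran through a range of energies in which no separable slicing is regular.
\end{abstract}

The Kerr-de Sitter line element in $D=N+1\ge4$ dimensions, in ingoing
coordinates $(v,r,n)$ with $n$ a unit vector of $\mathbb R^{N}$, is
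\begin{equation}
ds^{2}=-wf_{0}\,dv^{2}+2(w\,dv-\omega)\,dr
       +\frac{U}{F}(w\,dv-\omega)^{2}+\gamma .
\label{eq:metric}
\end{equation}
Here $a_{i}$, $1\le i\le N/2$, are the rotation parameters, and
$A={\rm diag}(\alpha_{1},\dots,\alpha_{N})$ with
$\alpha_{2i-1}=\alpha_{2i}=a_{i}^{2}$, and $\alpha_{N}=0$ if $N$ is odd.
With $B=(1+\lambda A)^{-1}$ and $G=(r^{2}+A)^{-1}$,
\begin{gather*}
f_{0}=1-\lambda r^{2},\qquad \nu=n\cdot ABn,\qquad w=1-\lambda\nu,\qquad
F=r^{2}\,n\cdot Gn,\\
\omega=\sum_{i}\frac{a_{i}(n_{2i-1}dn_{2i}-n_{2i}dn_{2i-1})}
{1+\lambda a_{i}^{2}},\qquad
\gamma=dn\cdot(r^{2}+A)B\,dn+\frac{\lambda f_{0}}{4w}\,d\nu^{2}.
\end{gather*}
The black hole of mass parameter $m$, with
$R_{\alpha\beta}=N\lambda g_{\alpha\beta}$, has
\begin{equation}
U(r)=2mr^{2}\det(r^{2}+A)^{-1/2}.
\label{eq:mass}
\end{equation}
(This is the Kerr-Schild metric of \cite{GLPP} after the substitutions
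$dt=dv-dr/f_{0}$ and $d\phi_{i}=d\psi_{i}-a_{i}dr/(r^{2}+a_{i}^{2})$, where
$\psi_{i}$ is the azimuth of $n$ in the $i$th plane. For $\lambda=0$ it is the
Myers-Perry metric \cite{MP}.) We take $\lambda\ge0$ and write $f=f_{0}-U$.

We look for a time coordinate $T=v-H(r,n)$ such that
\begin{equation}
g^{TT}=-c=\mbox{const.},\qquad g^{Tr}>0 .
\label{eq:lapse}
\end{equation}
Without rotation, the spherically symmetric solution of (\ref{eq:lapse}) gives
\begin{equation}
ds^{2}=-f\,dT^{2}+2(1-cf)^{1/2}dT\,dr+c\,dr^{2}+r^{2}d\Omega^{2},
\label{eq:lake}
\end{equation}
which for $f=1-2m/r$ and $0\le c\le1$ is Lake's class of regular line elements
\cite{Lake}. For $c>0$, $T/\sqrt c$ is the proper time along a congruence of
geodesics of energy $1/\sqrt c$ \cite{MartelPoisson}. With rotation, the
difficulty is to find such a congruence that has no caustics.

When $U=0$ the geometry (\ref{eq:metric}) is Minkowski or de Sitter space,
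with areal radius $\rho=(r^{2}w+\nu)^{1/2}$. As shown below, its slicing
(\ref{eq:lake}) corresponds to
\begin{equation}
H_{0}=\frac{1}{\sqrt\lambda}
\ln\frac{\sqrt w\,(1+\sqrt\lambda\,r)}{1+\sqrt\lambda\,\rho}
+\int_{0}^{\rho}\frac{c\,dx}{1+b(x)},\qquad
b(x)=(1-c+c\lambda x^{2})^{1/2},
\label{eq:background}
\end{equation}
where the first term is read as $r-\rho$ if $\lambda=0$. We call $T$
``asymptotically spherical'' if the oscillation (maximum minus minimum) of
$H-H_{0}$ over the sphere at $r$ tends to zero as $r\to\infty$. For
$\lambda=0$ this just says that the oscillation of $H$ tends to zero.
The result is as follows.

\medskip
\noindent{\it Let $U$ be analytic and positive for $r>r_{0}\ge0$, and bounded
as $r\to\infty$. For every $D\ge4$, every $\lambda\ge0$, arbitrary $a_{i}$ and
every $0\le c\le1$, the conditions (\ref{eq:lapse}) have an asymptotically
spherical solution $T=v-H(r,n)$ that is analytic on the whole region
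$r>r_{0}$ and invariant under the rotations $\partial/\partial\psi_{i}$. Up to
an additive constant it is the only asymptotically spherical $C^{2}$ solution
of this form, whether or not rotational invariance is assumed.}
\medskip

Putting $dv=dT+dH$ in (\ref{eq:metric}) therefore gives a one-parameter class
of line elements, independent of $T$ and free of coordinate singularities. For
(\ref{eq:mass}) with $m>0$ the range is $0<r<\infty$. The four-dimensional
charged geometries, $U=(2mr-Q^{2})/(r^{2}+a^{2})$, are covered for
$r>Q^{2}/2m$.

For the Kerr geometry the class can be written out. With
$\Sigma=r^{2}+a^{2}\cos^{2}\theta$ it is
\begin{equation}
\begin{split}
ds^{2}={}&-dv^{2}+2(dv-a\sin^{2}\theta\,d\psi)\,dr
+\frac{2mr}{\Sigma}(dv-a\sin^{2}\theta\,d\psi)^{2}\\
&+\Sigma\,d\theta^{2}+(r^{2}+a^{2})\sin^{2}\theta\,d\psi^{2},\\
dv={}&dT+\frac{V\,dr}{r^{2}+a^{2}+\sqrt R}
-\bar a\sin\vartheta\cos\theta\,{\rm sn}\,\sigma\,d\theta .
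\end{split}
\label{eq:kerr}
\end{equation}
Here $\bar a=(1-c)^{1/2}|a|$ and
\begin{gather*}
V=c(r^{2}+a^{2})+\bar a^{2}\sin^{2}\vartheta,\qquad
R=(r^{2}+a^{2})^{2}-(r^{2}+a^{2}-2mr)V,\\
\sigma=\bar a\int_{r}^{\infty}R(r',\vartheta)^{-1/2}\,dr' .
\end{gather*}
The Jacobi functions have modulus $\sin\vartheta$, and $\vartheta(r,\theta)$
is the unique solution in $[0,\pi]$ of
\begin{equation}
\sin\theta=\sin\vartheta\,\frac{{\rm cn}\,\sigma}{{\rm dn}\,\sigma},\qquad
\cos\theta=\frac{\cos\vartheta}{{\rm dn}\,\sigma}.
\label{eq:angle}
\end{equation}

At $a=0$ the form (\ref{eq:kerr}) reduces to (\ref{eq:lake}). For $a\ne0$ the
two ends of the class are known. At $c=1$, $T$ is the time of Doran
\cite{Doran}, which is also that of \cite{Natario,Baines} and was carried to
five dimensions in \cite{Finch}. At $c=0$ the surfaces of constant $T$ are the
quasi-spherical light cones, shown to be free of caustics by Pretorius and
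Israel \cite{PI} (see \cite{AM} for $\lambda\ne0$). In between, the
constructions that I know of use separated solutions of the Hamilton-Jacobi
equation, for example \cite{NB}. These are adequate for equal spins in odd
dimensions, where $H$ depends on $r$ alone (compare \cite{BH}). In four
dimensions, however, Charmousis, Crisostomi, Gregory and Stergioulas
\cite{CCGS} found that a separated solution is regular on the axis only if
their energy parameter $\eta=1/\sqrt c$ is at most one. The whole range
$0<c<1$ is thereby excluded, and it is this range that is, to my knowledge,
new. In the scalar-tensor theories of \cite{CCGS}, a scalar with the
appropriate constant kinetic term on an Einstein metric solves the field
equations. A multiple of $T$ thus also supplies regular ``stealth'' hair on
the region (\ref{eq:metric}), $D=4$, for every $\eta>1$.

Two ideas are taken from \cite{PI}: the separation constants are allowed to
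vary from one geodesic to the next, and the black hole is compared with its
massless background. The comparison is made differently here. The Hamiltonian
of the background will be split into that of the black hole and a remainder,
and the two parts will be shown to commute and to be convex in the momenta.
A caustic of the black hole would then force one in the background. The
commutation reflects the known separability of the geodesic equation
\cite{Carter,FKK}. For commuting convex Hamiltonians in general see \cite{BT}.
That a solution controlled both forwards and backwards in time is regular is
also a known principle \cite{BCJS}. The versions needed are proved below.

We begin by reducing (\ref{eq:lapse}) to an evolution equation on the sphere.
Represent a covector at $n$ by $p\in\mathbb R^{N}$ with $p\cdot n=0$, and put
$\kappa=-(n\cdot Gp)/(n\cdot Gn)$. The vector
$X=\lambda p+f_{0}G(p+\kappa n)$ is tangent to the sphere and satisfies
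$(r^{2}+A)BX=p+\kappa f_{0}Bn$ and $n\cdot ABX=\kappa w$. Hence
$\gamma(X,\cdot)=p$, and
\begin{equation}
q(p):=F\gamma^{-1}(p,p)=r^{2}\Gamma+\lambda(F|p|^{2}-r^{4}\Gamma),
\label{eq:q}
\end{equation}
where
\[
\Gamma=(n\cdot Gn)(p\cdot Gp)-(n\cdot Gp)^{2}
=\sum_{j<k}\frac{(n_{j}p_{k}-n_{k}p_{j})^{2}}
{(r^{2}+\alpha_{j})(r^{2}+\alpha_{k})}.
\]
Since $r^{2}G\le1$, the bracket in (\ref{eq:q}) is non-negative, and so $q$ is
positive definite. Next let
$e=\sum_{i}a_{i}(r^{2}+a_{i}^{2})^{-1}\partial/\partial\psi_{i}$ and
$z=n\cdot ABGn$. Then $\gamma(e,\cdot)=\omega$, $\omega(e)=z\ge0$ and
$f_{0}z=w-F$. For $U=0$ the line element (\ref{eq:metric}) is therefore
\[
-wf_{0}\,dv^{2}+2w\,dv\,dr-z\,dr^{2}+\gamma(dn-e\,dr,\,dn-e\,dr),
\]
and its first three terms have determinant $-wF<0$. The form $w\,dv-\omega$ is
dual to the null vector $\partial_{r}$. It follows that (\ref{eq:metric}) is
analytic and Lorentzian for $r>r_{0}$, with
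\begin{equation}
Fg^{-1}=\frac zw\,\partial_{v}^{2}+2\partial_{v}(\partial_{r}+e)
+f_{0}(\partial_{r}+e)^{2}-U\partial_{r}^{2}+F\gamma^{-1}.
\label{eq:inverse}
\end{equation}
Let $p$ be the gradient of $H$ along the sphere. Wherever $e(H)=0$ we have
$Fg^{Tr}=1-f\partial_{r}H$, and $g^{TT}=-c$ reads
\begin{equation}
f(\partial_{r}H)^{2}-2\partial_{r}H+W_{r}(n,p)=0,\qquad
W_{r}=\frac zw+cF+q(p).
\label{eq:quadratic}
\end{equation}
(A subscript $r$ is a label, not a derivative.) For rotationally invariant
$H$, then, (\ref{eq:lapse}) is equivalent to
\begin{equation}
\partial_{r}H=\Phi(f,W_{r}),\qquad
\Phi(f,W)=\frac{W}{1+\beta},\qquad \beta=(1-fW)^{1/2}>0 .
\label{eq:hj}
\end{equation}
The mass enters only through $f$. We write $\beta_{0}=(1-f_{0}W)^{1/2}$.

The functions $W_{r}$ on the cotangent bundle of the sphere are in involution:
\begin{equation}
\{W_{r},W_{r'}\}=0\qquad\mbox{for all }r,r'>0 .
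\label{eq:commute}
\end{equation}
The argument is the classical one of Jacobi and St\"ackel. The formula for
$W_{r}$ makes sense for any $\alpha_{j}\ge0$, so by continuity we may take the
$\alpha_{j}$ distinct and positive, and all $n_{j}\ne0$. As a function of
$s=r^{2}$, $W$ is rational, with at most simple poles at the $-\alpha_{j}$. It
equals $1$ at $s=0$ and tends to $c$ at infinity. Thus
\[
W\prod_{j}(s+\alpha_{j})=cs^{N}+\sum_{k=1}^{N-1}I_{k}(n,p)s^{k}
+\prod_{j}\alpha_{j}.
\]
The zeros $u_{1},\dots,u_{N-1}$ of $s\mapsto n\cdot Gn$ lie between successive
$-\alpha_{j}$, and are the usual elliptic coordinates on the sphere. They
satisfy $\partial n/\partial u_{i}=\frac12Gn|_{s=u_{i}}$, so the conjugate
momenta are $y_{i}=\frac12n\cdot Gp|_{s=u_{i}}$. At $s=u_{i}$ we have $F=0$,
$z=w/f_{0}$ and $\Gamma=-4y_{i}^{2}$, whence
\[
W|_{s=u_{i}}=(1-\lambda u_{i})^{-1}-4u_{i}(1-\lambda u_{i})y_{i}^{2}.
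\]
So $\sum_{k}I_{k}u_{i}^{k}$ is a function of $(u_{i},y_{i})$ alone, and
$\sum_{k}u_{i}^{k}dI_{k}$ is a combination of $du_{i}$ and $dy_{i}$. Therefore
$\sum_{k,l}u_{i}^{k}u_{j}^{l}\{I_{k},I_{l}\}=0$ for $i\ne j$, and the same
holds for $i=j$ by antisymmetry. The $u_{i}$ are distinct and non-zero, so the
matrix $(u_{i}^{k})$ is invertible. Hence $\{I_{k},I_{l}\}=0$, which gives
(\ref{eq:commute}).

If $\lambda=0$ and $c=1$, then $W_{r}(n,0)=1$, and $H=\int dr/(1+\sqrt U)$ is
the required solution. We exclude this case for the rest of the existence
proof, so that $b(\rho)>0$.

Consider first $U=0$. Where $f_{0}>0$, the metric is
$-(1-\lambda\rho^{2})dt^{2}+d\rho^{2}/(1-\lambda\rho^{2})+\rho^{2}d\Omega^{2}$
with $t=v-\int dr/f_{0}$ \cite{GLPP}. The function
$t+\int b\,d\rho/(1-\lambda\rho^{2})$ has $g^{TT}=-c$, and since
$1-\lambda\rho^{2}=f_{0}w$ it equals $v-H_{0}$ up to a constant. Now $H_{0}$
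is analytic for all $r>0$, so it solves (\ref{eq:quadratic}), with $f_{0}$ in
place of $f$, for all $r>0$. Differentiation gives
\begin{equation}
1-f_{0}\partial_{r}H_{0}=\frac{b(\rho)r}{\rho}>0,\qquad
dH_{0}|_{r={\rm const.}}=-\frac{b(\rho)}{2\rho w}\,d\nu .
\label{eq:graph}
\end{equation}
By the first relation $H_{0}$ solves (\ref{eq:hj}) for $f_{0}$, with
$\beta_{0}=br/\rho$. Let $L^{0}_{r}$ be the graph, in the cotangent bundle, of
the one-form in (\ref{eq:graph}). As $r\to\infty$ it converges, with all
derivatives, to the graph $L_{\infty}$ of the closed form
$-\sqrt{c\lambda}\,d\nu/2w$.

Each point $(n,p)$ determines a function $r'\mapsto W_{r'}(n,p)$. Let $Z$ be
the set of points for which this function is the same as for some point of
$L_{\infty}$. Then $Z$ is compact, because $L_{\infty}$ is compact and $q$ is
positive definite. The characteristic flow of (\ref{eq:hj}) for $f_{0}$
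carries the graphs $L^{0}_{r}$ into one another, and by (\ref{eq:commute}) it
conserves every $W_{r'}$. So each $L^{0}_{r}$ determines the same set of
functions as $L_{\infty}$. Fix any $r_{1}>r_{0}$. Since
$\beta^{2}=\beta_{0}^{2}+UW_{r}$ and $W_{r}\ge0$, there is a constant $\delta$
such that
\begin{equation}
\beta\ge\beta_{0}\ge\min_{n}\frac{b(\rho)r}{\rho}\ge\delta>0
\qquad\mbox{on $Z$, for all }r\ge r_{1}.
\label{eq:beta}
\end{equation}
The function $r^{2}(W_{r}-c)$ is analytic in $(r^{-2},n,p)$ up to and
including $r^{-2}=0$, and $f/r^{2}$ and $f_{0}/r^{2}$ are bounded for
$r\ge r_{1}$. Hence there is a complex neighbourhood of $Z$, independent of
$r\ge r_{1}$, on which $W_{r}-c=O(r^{-2})$ and on which $\beta^{2}$ and
$\beta_{0}^{2}$ have real parts at least $\delta^{2}/2$. Let an asterisk
denote evaluation at one fixed point of $Z$, and define
\[
K_{r}=\int_{r}^{\infty}\bigl[\Phi(f,W)-\Phi(f,W_{*})\bigr]dr'
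=\int_{r}^{\infty}\frac{W-W_{*}}{\beta+\beta_{*}}\,dr',
\]
with $f$ and $W$ taken at $r'$. Define $K^{0}_{r}$ in the same way with
$f_{0}$, and put $J_{r}=K^{0}_{r}-K_{r}$. The integrals converge uniformly on
the complex neighbourhood. These functions are therefore analytic in $r$ and
in $(n,p)$ near $Z$, and tend to zero there, with all their
$(n,p)$-derivatives, as $r\to\infty$. By (\ref{eq:commute}) they commute with
every $W_{r'}$ and with one another, for all values of the labels. Their
Hamiltonian flows consequently preserve $Z$, are complete on it, and commute.

Write $\varphi[E]$ for the time-one map of a Hamiltonian $E$, and set
$L_{r}=\varphi[K_{r}]L_{\infty}$. Because
$\varphi[K_{r}]=\varphi[K_{r}-K_{r'}]\varphi[K_{r'}]$, the Lagrangian spheres
$L_{r}$ move, as $r$ decreases, by the flow of $\Phi(f,W_{r})$. This is the
characteristic flow of (\ref{eq:hj}). In the same way
$L^{0}_{r}=\varphi[K^{0}_{r}-K^{0}_{r'}]L^{0}_{r'}$, and on letting
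$r'\to\infty$ we obtain
\begin{equation}
L^{0}_{r}=\varphi[K^{0}_{r}]L_{\infty}=\varphi[J_{r}]L_{r}.
\label{eq:split}
\end{equation}
Thus $L_{r}$ lies on a path between two known graphs. It remains to show that
it is a graph too.

Both $K_{r}$ and $J_{r}$ have non-negative Hessian in $p$ at every point of
$Z$. To see this, let $\Psi$ be a function of $W=W_{r}$. Its second derivative
along a direction $\xi$ in the fibre is
$2\Psi'q(\xi)+4\Psi''q(p,\xi)^{2}$, where $q(\cdot,\cdot)$ is the bilinear form
of $q$. Since $q(p,\xi)^{2}\le q(p)q(\xi)\le Wq(\xi)$, this is non-negative
whenever $\Psi'\ge0$ and $\Psi'+2W\Psi''\ge0$. For $\Psi=\Phi(f,\cdot)$,
whatever the sign of $f$,
\[
\Psi'=\frac{1}{2\beta},\qquad
\Psi'+2W\Psi''=\frac{\beta^{2}+fW}{2\beta^{3}}=\frac{1}{2\beta^{3}}.
\]
Both quantities are positive, and by (\ref{eq:beta}) neither exceeds its value
for $f_{0}$. The criterion therefore applies to $\Phi(f,\cdot)$ and to
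$\Phi(f_{0},\cdot)-\Phi(f,\cdot)$, and integration gives the claim.

Now consider the path
\[
L(r,\tau)=
\begin{cases}
\varphi[\tau K_{r}]L_{\infty}, & 0\le\tau\le1,\\
\varphi[(\tau-1)J_{r}]L_{r}, & 1\le\tau\le2,
\end{cases}
\]
which by (\ref{eq:split}) ends at $L^{0}_{r}$. Call $r\ge r_{1}$ ``good'' if
every $L(r,\tau)$ is transverse to the fibres. The good values form an open
subset of $[r_{1},\infty)$, and all large $r$ are good because $K_{r}$ and
$J_{r}$ tend to zero. We show that this subset is also closed.

If $r$ is good, each $L(r,\tau)$ covers the sphere, which is simply connected.
So $L(r,\tau)$ is the graph of an exact form $dh_{\tau}$. With a suitable
choice of additive constants, $\partial_{\tau}h+E(n,dh)=0$, where $E=K_{r}$ for
$\tau<1$ and $E=J_{r}$ for $\tau>1$. Extend this equation to
$x\in\mathbb R^{N}\setminus\{0\}$ by setting $h(x)=h(x/|x|)$ and
$E(x,\xi)=E(x/|x|,|x|\xi^{\perp})$, where $\xi^{\perp}$ is the part of $\xi$
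orthogonal to $x$. The curves $\dot x=E_{\xi}(x,\nabla h)$ that start on the
unit sphere stay on it and fill it, and along them $E_{\xi\xi}\ge0$.
Differentiating the equation twice, we find for the Hessian $S$ of $h$ along
such a curve
\[
\dot S=-SE_{\xi\xi}S-SC-C^{\sf T}S-E_{xx},\qquad
C_{jk}=\frac{\partial^{2}E}{\partial\xi_{j}\partial x_{k}}.
\]
Let $\dot Y=CY$ with $Y(0)=1$. The path stays in $Z$, so $C$, $E_{xx}$, $Y$
and $Y^{-1}$ are bounded independently of $r$, $\tau$ and the curve. The
matrix $\hat S=Y^{\sf T}SY$ therefore obeys
$d\hat S/d\tau\le-Y^{\sf T}E_{xx}Y\le k$ for a uniform constant $k$, and so
\begin{equation}
\hat S(2)-2k\le\hat S(\tau)\le\hat S(0)+2k,\qquad 0\le\tau\le2 .
\label{eq:sandwich}
\end{equation}
The matrices $S(0)$ and $S(2)$ belong to the explicit graphs $L_{\infty}$ and
$L^{0}_{r}$, and by (\ref{eq:graph}) they are bounded uniformly for
$r\ge r_{1}$. Thus (\ref{eq:sandwich}) bounds the slopes of all the tangent
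planes of $L(r,\tau)$, uniformly in $\tau$ and in good $r$. A limit of such
planes is transverse to the fibres. The good set is therefore closed, and so
it is all of $[r_{1},\infty)$.

Since $r_{1}$ was arbitrary, $L_{r}$ is the graph of a closed one-form
$p(r,\cdot)$ for every $r>r_{0}$. By the inverse function theorem $p$ is
analytic in $(r,n)$. In local coordinates $x^{j}$ on the sphere the
characteristic equations give
$\partial_{r}p_{j}=\Phi_{x^{j}}+\Phi_{p_{k}}\partial_{k}p_{j}$. As
$\partial_{k}p_{j}=\partial_{j}p_{k}$, the form $\Phi\,dr+p_{j}dx^{j}$ is
closed. It is therefore $dH$ for an analytic solution $H$ of (\ref{eq:hj}).
The construction is invariant under the rotations, so each
$\partial H/\partial\psi_{i}$ is a constant, which vanishes because the orbits
are closed. Hence $T=v-H$ satisfies (\ref{eq:lapse}). Finally, $L_{r}$ and
$L^{0}_{r}$ both tend uniformly to $L_{\infty}$, so $T$ is asymptotically
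spherical. This proves existence.

For uniqueness, let $T'=v-H'(r,n)$ be another asymptotically spherical $C^{2}$
solution. The vector field $X=\nabla T+\nabla T'$ is independent of $v$, has
$X(r)>0$, and satisfies
\[
X(T'-T)=g(\nabla T',\nabla T')-g(\nabla T,\nabla T)=0 .
\]
The flow of $X/X(r)$, projected to the $(r,n)$ space, maps the sphere at one
value of $r$ onto the sphere at any other, and preserves $H-H'$. The
oscillation of $H-H'$ over the sphere is thus independent of $r$. It tends to
zero at infinity, so it vanishes. Then $H-H'$ is constant on each sphere and
along the flow, and is therefore constant.

To obtain (\ref{eq:kerr}), set $D=4$, $\lambda=0$ and
$n=(\sin\theta\cos\psi,\sin\theta\sin\psi,\cos\theta)$. Then $L_{\infty}$ is
the zero section, the azimuthal momentum remains zero, and
\[
W_{r}=c+\frac{I}{r^{2}+a^{2}},\qquad
I=p_{\theta}^{2}+\bar a^{2}\sin^{2}\theta .
\]
On the characteristic that leaves infinity at $\theta=\vartheta$ we have
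$I=\bar a^{2}\sin^{2}\vartheta$, $W_{r}=V/(r^{2}+a^{2})$ and
$\beta=\sqrt R/(r^{2}+a^{2})$. Since
$dK_{r}/dI=\frac12\int_{r}^{\infty}R^{-1/2}dr'$, the map $\varphi[K_{r}]$ is
the motion of the pendulum
$d^{2}\theta/d\sigma^{2}=-\sin\theta\cos\theta$, released from rest at
$\vartheta$, through the time $\sigma$. This motion is (\ref{eq:angle}), and
\[
p_{\theta}=\bar a\,d\theta/d\sigma
=-\bar a\sin\vartheta\cos\theta\,{\rm sn}\,\sigma .
\]
Together with (\ref{eq:hj}) this gives the expression for $dv$ in
(\ref{eq:kerr}). (For $c=1$ it agrees with the solution found directly above.)
That (\ref{eq:angle}) has exactly one solution $\vartheta$ is the statement
that $L_{r}$ is a graph. A separated solution would instead have $I$ constant.
Regularity on the axis would make that constant zero, which is impossible
unless $\bar a=0$.

For (\ref{eq:mass}) with $\lambda=0$ the class cannot be continued beyond
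$c=1$, even if rotational invariance and the asymptotic condition are dropped.
On every sphere $H$ has a critical point, where $e(H)=0$ and
(\ref{eq:quadratic}) requires $fW_{r}\le1$. But $W_{r}\ge cF$, and $f$ and $F$
tend to one as $r\to\infty$, so $c\le1$. For $\lambda>0$ some values $c>1$ do
occur \cite{CCGS}, and I have not determined their range in general dimension.
As in the spherical case, the coordinates do not cover the maximal extension:
nothing is claimed about its parts with $r\le0$ or, in odd dimensions,
$r^{2}\le0$. The outgoing line elements follow by reversing $v$, $T$ and all
the azimuths.

\end{document}
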